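\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\df}{def}

\title{Removable spanning trees in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a spanning tree $T$ of a graph $G$ \emph{$k$-removable} when
$G-E(T)$ is $k$-connected.
We prove that every $(k+O(k^{7/8}))$-connected graph has a
$k$-removable spanning tree.
Thus the least connectivity that forces such a tree, whose
existence was conjectured by Kriesell in 2003, is $(1+o(1))k$.
The best previous bound for graphs of arbitrary order was $k(k+1)+2$.
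The theorem also establishes the vertex-connectivity version of a
conjecture of Pritchard.
The proof combines an exchange argument for forests with a
structural lemma on \emph{protected edges}.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

Unless stated otherwise, graphs are finite and have no loops or
parallel edges.
We write $V(G)$ and $E(G)$ for the vertices and edges of a graph $G$.
If $F$ is a set of edges, then $V(F)$ denotes the set of their ends,
and $G-F$ denotes the spanning subgraph with edge set $E(G)\setminus F$.

A subgraph $T$ of $G$ is \emph{$k$-removable} if $G-E(T)$ is
$k$-connected.
Small removable subgraphs are by now well understood.
Halin~\cite{halin} showed that minimum degree $k+1$ forces a
$k$-removable edge in a $k$-connected graph.
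Clay and Jord\'an~\cite{cj} extended this to trees of any prescribed
shape, as conjectured by Hasunuma~\cite{hasunuma}, and Liu and
Ning~\cite{ln} extended it to forests.
Removable matchings were studied by Li, Zhou, Fujita, and
Mao~\cite{lzfm}, and Hwang and Kim~\cite{hk} found their optimal
size for $k=2$.
In all these results, the size of the deleted subgraph is bounded in
terms of the minimum degree.

Much less is known about spanning subgraphs.
Let $g(k)$ be the least integer such that every $g(k)$-connected
graph has a $k$-removable spanning tree.
The graph $K_{k+2}$ shows that $g(k)\ge k+2$.
Kriesell conjectured in 2003 that $g(k)$ exists for every $k$;
see~\cite[Problem~444]{mnw}.
Jord\'an~\cite{jordan} proved that $g(2)\le12$, which Cheriyan,
Durand de Gevigney, and Szigeti~\cite{cds} improved to $g(2)\le8$,
and Garamv\"olgyi, Jord\'an, and Kir\'aly~\cite{gjk} proved that
$g(3)\le24$.
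Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi~\cite{gjkv}
settled the conjecture with the bound $g(k)\le k^2+3k+5$, and Bai,
Bang-Jensen, and Yan~\cite{bby} lowered it to
\[
g(k)\le k(k+1)+2.
\]
These general bounds are obtained by making $G-E(T)$ rigid in
dimension $k$, for which quadratic connectivity is necessary.
Random sampling shows that connectivity $(1+\varepsilon)k+2$
suffices for an $n$-vertex graph, provided that
$k\ge C_\varepsilon\log n$~\cite[Corollary~8]{sampling}.

For edge-connectivity, the tree-packing theorem of Nash-Williams and
Tutte gives the bound $2k+2$.
Pritchard conjectured that every $k$-edge-connected graph has a
spanning tree whose deletion lowers the edge-connectivity by only
$o(k)$.
Klein, Olver, and Yeoh~\cite{koy} recently proved this with a loss of
$O(k/\sqrt{\log k})$. As they note, a loss of $O(1)$ follows from the
strong thin tree conjecture, of which a proof is given in~\cite{thin}.
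These results concern edge cuts only.

Our main result determines $g(k)$ asymptotically.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every integer $k\ge1$, every
$\lceil k+Ck^{7/8}\rceil$-connected graph $G$ has a spanning tree $T$
for which $G-E(T)$ is $k$-connected.
In particular, $g(k)=(1+o(1))k$.
\end{theorem}

By repeated application, connectivity $(1+o(1))k$ permits the
deletion of any fixed number of edge-disjoint spanning trees.
It also permits us to prescribe the parity of every degree.

\begin{corollary}\label{cor:parity}
Let $G$ be $\lceil k+Ck^{7/8}\rceil$-connected, and let
$X\subseteq V(G)$ have even size.
Then $G$ has a $k$-connected spanning subgraph whose set of vertices
of odd degree is $X$.
In particular, $G$ has a $k$-connected spanning Eulerian subgraph.
\end{corollary}
\begin{proof}
Let $O$ be the set of vertices of odd degree in $G$, and let $T$ be
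given by Theorem~\ref{thm:main}.
Since $|O\triangle X|$ is even, there is $F\subseteq E(T)$ whose set
of vertices of odd degree is $O\triangle X$. Take $G-F$.
\end{proof}

We grow the tree by an alternating exchange argument in the style of
Haxell~\cite{haxell} and of F\"urer and Raghavachari~\cite{fr}.
Such an argument stalls when all available edges lie in small cuts,
and a few deleted edges can make arbitrarily many nested cuts small.
We overcome this by attaching weights on vertices to each deleted
edge. A cut that carries enough of this weight may go on counting the
edge as present. Each vertex receives little weight in total, so the
resulting error is small.
Fictitious capacity of a related kind is used by Hershkowitz, Klein,
and Zenklusen~\cite{hkz} for edge-connectivity.
The main step is to find an available edge that is \emph{protected},
that is, counted as present by every small cut that it crosses.

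Section~\ref{sec:prelim} contains basic facts about cuts.
In Section~\ref{sec:protected} we show that protected edges exist,
and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.
Section~\ref{sec:further} treats edge-connectivity and states a
conjecture on the error term.
We make no attempt to optimize constants.

%=======================================================================
\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}
%=======================================================================

Let $H$ be a graph with vertex set $V$, where $|V|\ge2$.
A \emph{cut} is an ordered partition $W=(A,S,B)$ of $V$ in which $A$
and $B$ are nonempty. We call $A$ its \emph{first side} and $B$ its
\emph{second side}.
Subscripts and primes carry over, so that $W_f=(A_f,S_f,B_f)$.
An edge \emph{crosses} $W$ if it has one end in each side.
Let $E_H(W)$ be the set of edges of $H$ that cross $W$, and put
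\[
\ord_H(W)=|S|+|E_H(W)|,\qquad \Gamma_H(W)=S\cup V(E_H(W)).
\]
We call $\ord_H(W)$ the \emph{order} of $W$ in $H$.
Deleting $s<k$ vertices from a $k$-connected graph leaves a
$(k-s)$-edge-connected graph. Hence $H$ is $k$-connected if and only
if every cut has order at least $k$ in $H$.

The \emph{reverse} of $W$ is $\overline W=(B,S,A)$.
We write $W\preceq W'$ if $A\subseteq A'$ and $B'\subseteq B$.
Two cuts $W,W'$ are \emph{aligned} if $A\cap A'$ and $B\cap B'$ are
both nonempty. In that case, $W\wedge W'$ is the cut with sides
$A\cap A'$ and $B\cup B'$, and $W\vee W'$ is the cut with sides
$A\cup A'$ and $B\cap B'$.
The following inequality is standard.

\begin{lemma}\label{lem:submodular}
If $W$ and $W'$ are aligned, then
\[
\ord_H(W\wedge W')+\ord_H(W\vee W')\le\ord_H(W)+\ord_H(W').
\]
\end{lemma}
\begin{proof}
Since $|S|=|V|-|A|-|B|$, vertices contribute equally to the two sums.
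Consider an edge with a chosen direction. If it goes from the first
side to the second in one of $W\wedge W'$ and $W\vee W'$, then it
does so in one of $W$ and $W'$. If it does so in both of the former,
then it does so in both of the latter.
\end{proof}

We use Vizing's theorem that a graph of maximum degree $\Delta$ has a
proper edge-coloring with $\Delta+1$ colors, and the following result.

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
Let $G$ be a $K$-connected graph with minimum degree at least $K+1$.
Then the edges $f$ for which $G-f$ is not $K$-connected form a forest.
\end{theorem}

\begin{lemma}\label{lem:prepare}
Let $K\ge d\ge2$ be integers, and let $G_0$ be a $(K+d+2)$-connected
graph on $V$. There is $F_0\subseteq E(G_0)$ such that $G=G_0-F_0$ is
$K$-connected and has the following property.
If $V$ is partitioned into $p\ge2$ parts, each a union of components
of $(V,F_0)$, then at least $dp/6$ vertices are ends of edges of $G$
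that join different parts.
\end{lemma}
\begin{proof}
Split each vertex of $G_0$ into one vertex of degree $K+d+2$ and some
vertices of degree one. Properly color the edges of the resulting
graph with $K+d+3$ colors, and let $J\subseteq E(G_0)$ consist of the
first $d+1$ color classes.
Every vertex of $G_0$ is incident with at least $d$ edges in $J$ and
at least $K+1$ edges outside $J$.
Let $F_0$ be a maximal subset of $J$ such that $G=G_0-F_0$ is
$K$-connected. By Theorem~\ref{thm:mader}, $J\setminus F_0$ is a forest.

Consider a partition as in the statement, and suppose that exactly $s$
parts have fewer than $d/2$ vertices.
At least $d/2$ edges of $J\setminus F_0$ leave each such part.
This gives at least $sd/4$ edges of a forest, and hence at least
$sd/4$ ends.
Every other part $P$ contains at least $\min\{|P|,K\}\ge d/2$ vertices
with a neighbor in $G$ outside $P$.
Finally, $\max\{sd/4,(p-s)d/2\}\ge dp/6$.
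\end{proof}

Let $M\subseteq E(H)$ and $f\in M$. An \emph{$M$-cut for $f$} is a cut
$W$ with $S\cap V(M)=\varnothing$ and $E_H(W)\cap M=\{f\}$.
Every other edge of $M$ then has both ends in one side of $W$.
We write $f\subseteq X$ when both ends of $f$ belong to $X$.
The next lemma is a variant of the uncrossing argument of Gomory and
Hu~\cite{gh}.

\begin{lemma}\label{lem:laminar}
Suppose that every $f\in M$ has an $M$-cut of order at most $s$.
Then such cuts $W_f$ can be chosen so that $|A_f|\le|B_f|$ and, for
distinct $f,g\in M$, one of the following holds.
\begin{enumerate}[(i)]
\item $A_f\subseteq B_g$ and $A_g\subseteq B_f$.
\item $W_f\preceq W_g$, $f\subseteq A_g$, and $g\subseteq B_f$.
\item $W_g\preceq W_f$, $g\subseteq A_f$, and $f\subseteq B_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the $M$-cuts for $f$ of minimum order, choose $W_f$ to minimize
$\sigma(W_f)=|A_f|-|B_f|$. Comparison with the reverse cut gives
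$|A_f|\le|B_f|$.
For distinct $f,g\in M$, every vertex of $V(M)$, and every edge of
$M\setminus\{f,g\}$, lies in the intersection of a side of $W_f$ with
a side of $W_g$. This justifies the assertions about $M$-cuts below.
In each case, Lemma~\ref{lem:submodular} shows that the two new cuts
again have minimum order; note that $W_g\wedge\overline{W_f}$ is the
reverse of $W_f\vee\overline{W_g}$.

Suppose that $f\subseteq B_g$ and $g\subseteq B_f$.
Then $W_f\wedge\overline{W_g}$ and $W_g\wedge\overline{W_f}$ are
$M$-cuts for $f$ and $g$, respectively.
The minimality of $\sigma(W_f)$ gives $W_f\wedge\overline{W_g}=W_f$,
which is~(i).

Suppose that $f\subseteq A_g$ and $g\subseteq B_f$.
Then $W_f\wedge W_g$ and $W_f\vee W_g$ are $M$-cuts for $f$ and $g$,
respectively. Thus $W_f\wedge W_g=W_f$, and (ii) holds.
Exchanging $f$ and $g$ gives~(iii).

Finally, suppose that $f\subseteq A_g$ and $g\subseteq A_f$.
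Then $W_g\wedge\overline{W_f}$ and $W_f\wedge\overline{W_g}$ are
$M$-cuts for $f$ and $g$, respectively.
Since $A_f\cap A_g\ne\varnothing$, we obtain
$\sigma(W_f)\le\sigma(W_g\wedge\overline{W_f})<\sigma(W_g)$.
By symmetry $\sigma(W_g)<\sigma(W_f)$, a contradiction.
\end{proof}

A \emph{star forest} is a union of vertex-disjoint stars, each having
at least one edge and a designated center. Its other vertices are
\emph{leaves}.
A graph on $n$ vertices with no isolated vertex has a spanning star
forest, namely any minimal edge cover, and this has at least $n/2$ edges.

\begin{lemma}\label{lem:select}
Let $a,b$ be positive integers, and let $\Sigma\subseteq H$ be a star
forest with $m$ edges.
For each edge $f=xv$ of $\Sigma$, where $x$ is the center, let $W_f$
be a cut with $v\in A_f$ and $x\in B_f$.
Suppose that $\Gamma_H(W_f)$ meets at most $a$ stars other than that
of $x$, and that fewer than $b$ leaves of the star of $x$ lie outside
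$B_f$.
Then there is $M\subseteq E(\Sigma)$ with $|M|\ge m/(8ab)$ such that
$W_f$ is an $M$-cut for $f$ whenever $f\in M$.
\end{lemma}
\begin{proof}
Select each star independently with probability $1/(2a)$.
Say that $f$ \emph{survives} if its star is selected and no other star
meeting $\Gamma_H(W_f)$ is selected.
This has probability at least $1/(4a)$, so for some selection at least
$m/(4a)$ edges survive.
Draw an arc from a surviving edge $f$ to each other surviving edge of
the same star whose leaf lies outside $B_f$.
All out-degrees are less than $b$, so the underlying graph is
$2b$-colorable. Let $M$ be a largest color class.
For distinct $f,g\in M$, either $g$ avoids $\Gamma_H(W_f)$ or
$g\subseteq B_f$, as required.
\end{proof}

%=======================================================================
\section{Protected edges}\label{sec:protected}
%=======================================================================

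In this section and the next, $h\ge2^{216}$ is an integer, and
\[
q=\lfloor h^{1/8}\rfloor,\qquad
\eta=\frac{13h}{q},\qquad
\beta=\frac1{2^{11}q^4}.
\]
Thus $q\ge2^{27}$, $2\eta\le h$, $\eta\ge13q^7$, and $\beta^2h\le q$.
Fix a graph $G$ on $V$ in which every cut has order at least $h+20\eta$.

For $R\subseteq V$, define a weight function $w_R$ by
\[
w_R(X)=\frac{|R\cap X|}{\max\{q,\beta|R|\}}\qquad(X\subseteq V).
\]
Each vertex has weight at most $1/q$, and the total weight is at most
$1/\beta$.
Let $H$ be a spanning subgraph of $G$.
We say that $R$ \emph{protects} an edge $f$ in $H$ if
$w_R(\Gamma_H(W))\ge1$ for every cut $W$ with $f\in E_H(W)$ and
$\ord_H(W)\le h$.
Given a coloring of $V$, an edge is \emph{bichromatic} if its ends
have different colors.

\begin{lemma}\label{lem:protected}
Let $Y\subseteq E(G)$, and suppose that every cut has order at least
$h-\eta$ in $H=G-Y$. Let $\Phi\subseteq V$ satisfy
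$|\Phi|\le q|Y|/\beta$.
Color $V$ arbitrarily, and let $D$ be the set of ends of the
bichromatic edges of $H$. If
\[
|D|>2^{22}q^7|Y|,
\]
then some bichromatic edge of $H$ is protected in $H$ by a set
disjoint from $\Phi$.
\end{lemma}

Throughout the rest of this section, we assume the hypotheses of
Lemma~\ref{lem:protected} and suppose that its conclusion fails.
Edges, orders, and the sets $\Gamma(W)$ refer to $H$.
We record three facts.
For $X\subseteq V$, let $y(X)$ be the sum of the degrees of the
vertices of $X$ in the graph $(V,Y)$.
\begin{enumerate}
\item[(F1)] Every cut $W$ satisfies $y(A)\ge h+20\eta-\ord(W)$.
\item[(F2)] If $W,W'$ are aligned and $\ord(W')\le h+j\eta$, then
$W\wedge W'$ and $W\vee W'$ have order at most $\ord(W)+(j+1)\eta$.
\item[(F3)] For every bichromatic edge $f$ and every
$R\subseteq V\setminus\Phi$, some cut $W$ of order at most $h$ is
crossed by $f$ and satisfies $|R\cap\Gamma(W)|<\max\{q,\beta|R|\}$.
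\end{enumerate}
Here (F1) follows from the connectivity of $G$, (F2) follows from
Lemma~\ref{lem:submodular} and the connectivity of $H$, and (F3) is
the failure of the conclusion.

We first find a long chain of cuts enclosing few ends of $Y$ and few
vertices of $D$. We then use (F3) to build a much longer chain in the
same place, which requires more vertices of $D$ than are available.

\begin{lemma}\label{lem:many}
There is a set $M$ of at least $|D|/(2^7hq)$ bichromatic edges, each
of which has an $M$-cut of order at most $h+2\eta$.
\end{lemma}
\begin{proof}
Take a star forest of bichromatic edges with vertex set $D$, and
discard the edges whose leaf belongs to $\Phi$.
Since $|\Phi|\le2^{11}q^5|Y|\le|D|/4$, we obtain a star forest
$\Sigma$ with at least $|D|/4$ edges.

Let $f=xv\in E(\Sigma)$, with center $x$.
We apply (F3) to $f$ three times, always placing $v$ in the first side.
A leaf of the star of $x$ that lies outside the second side of such a
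cut $W$ belongs to $S$ or is joined to $x$ by an edge crossing $W$.
So there are at most $\ord(W)$ such leaves, and all lie in $\Gamma(W)$.

Start with $R=\varnothing$, and let $R_1$ be the set of leaves of the
star of $x$ outside the second side of the resulting cut $W_1$.
Then $|R_1|\le h$.
For $i=1,2$, let $W_{i+1}$ be given by (F3) with $R=R_i$, and put
$R_{i+1}=R_i\setminus B_{i+1}$.
Then $|R_{i+1}|<\max\{q,\beta|R_i|\}$, and $\beta^2h\le q$ gives
$|R_3|<q$.

By (F2), the cut $W_f=W_1\wedge W_2\wedge W_3$ has order at most
$h+2\eta\le2h$, so $|\Gamma(W_f)|\le4h$.
The leaves of the star of $x$ outside $B_f$ are those in $R_3$.
Now apply Lemma~\ref{lem:select} with $a=4h$ and $b=q$.
\end{proof}

\begin{lemma}\label{lem:chain}
There are cuts $W_1\preceq\dots\preceq W_{3q}$ of order at most
$h+2\eta$ and bichromatic edges $f_1,\dots,f_{3q}$ with the following
properties.
\begin{enumerate}[(i)]
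\item $f_i\subseteq B_j$ for $j<i$, and $f_i\subseteq A_j$ for $j>i$.
\item The set $X=A_{3q}\setminus A_1$ satisfies $y(X)\le\eta$,
$|\Phi\cap X|\le h$, and $|D\cap X|\le2^{11}hq^2$.
\item $|A_q|>h$ and $|B_{3q}|>h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:laminar} to the set $M$ of Lemma~\ref{lem:many},
and write $f<g$ when its alternative~(ii) holds.
This is a partial order in which incomparable elements have disjoint
first sides. In particular, the elements above any given element form
a chain, so $<$ is the descendant order of a rooted forest on $M$.
By (F1), $y(A_f)\ge18\eta$ for all $f\in M$.
As $y(V)=2|Y|$, there are at most $|Y|/(9\eta)$ minimal elements.
Hence the forest can be partitioned into at most $2|Y|/(9\eta)$ upward
paths in which every element except the lowest has exactly one child.

Divide these paths into disjoint subpaths of $3q$ elements, discarding
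any remainders. The number of subpaths is at least
\[
\frac{|M|}{3q}-\frac{2|Y|}{9\eta}\ge\frac{|D|}{2^9hq^2}>0.
\]
To a subpath with lowest element $f$ and highest element $g$, assign
the set $A_g\setminus A_f$.
These sets are pairwise disjoint. Indeed, either the highest elements
of two subpaths are incomparable, or one subpath lies entirely below
the lowest element of the other.
For some subpath, each of $y(X)$, $|\Phi\cap X|$, and $|D\cap X|$ is
at most four times its average, where $X$ is the assigned set. Thus
\[
y(X)\le\frac{2^{12}hq^2|Y|}{|D|}\le\eta,\qquad
|\Phi\cap X|\le\frac{2^{22}hq^7|Y|}{|D|}\le h,\qquad
|D\cap X|\le2^{11}hq^2.
\]
Write this subpath as $f_1<\dots<f_{3q}$, and put $W_i=W_{f_i}$.
Then (i) and (ii) hold.

For $i\ge2$, let $v$ be the end of $f_i$ in $A_i$.
Since $v\in X$, its degree in $H$ is at least $h+19\eta$.
At most $h+2\eta$ of its neighbors lie outside $A_i$.
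Both ends of $f_i$ lie in $B_{i-1}$, so moving $v$ to $S_{i-1}$ gives
a cut, whose order is at least $h-\eta$.
It follows that $v$ has at most $3\eta+1$ neighbors in $A_{i-1}$.
Therefore $|A_i\setminus A_{i-1}|\ge\eta$, and
$|B_{3q}|\ge|A_{3q}|\ge|A_q|\ge(q-1)\eta>h$.
\end{proof}

Fix the cuts and edges of Lemma~\ref{lem:chain}, and put
\[
L=A_q,\qquad L'=B_{3q},\qquad \Omega=B_q\cap A_{3q}.
\]
Then $V\setminus(L\cup L')=\Omega\cup S_q\cup S_{3q}$, and the bounds
in Lemma~\ref{lem:chain}(ii) hold for $\Omega$.

\begin{lemma}\label{lem:direction}
Let $W$ be a cut of order at most $h$, both of whose sides meet
$\Omega$. Then one side meets $L$ but not $L'$, and the other meets
$L'$ but not $L$.
\end{lemma}
\begin{proof}
Suppose that $B$ meets both $L$ and $L'$.
Then $W$ is aligned with $W_{3q}$, and $W\wedge W_{3q}$ is aligned
with $\overline{W_q}$.
By (F2), the cut $W\wedge W_{3q}\wedge\overline{W_q}$ has order at
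most $h+6\eta$. Its first side is $A\cap\Omega$, so (F1) gives
$y(\Omega)\ge14\eta$, a contradiction.
By symmetry, neither side meets both $L$ and $L'$.
Each of $L$ and $L'$ meets some side, because $|S|\le h<|L|,|L'|$.
\end{proof}

For cuts $W\preceq W'$, the \emph{strip} between them is
\[
I(W,W')=(B\setminus B')\cup(A'\setminus A)
=(B\cap A')\cup(S\triangle S').
\]
Its complement is $A\cup B'\cup(S\cap S')$.
Along a chain of cuts, a vertex leaves the second side at most once
and enters the first side at most once. Hence it belongs to at most
two of the strips between consecutive cuts.

\begin{lemma}\label{lem:strip}
Let $W\preceq W'$ be cuts of order at most $h+6\eta$ such that
$X=B\cap A'\subseteq\Omega$. Put $I=I(W,W')$, and let $N\subseteq I$
with $|N|\le\eta$.
If $X\setminus N$ contains two vertices of different colors, then the
bichromatic edges contained in $I\setminus N$ have at least $25\eta$
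distinct ends.
\end{lemma}
\begin{proof}
Let $D'$ be the set of these ends.
Let $P_1$ be a color class meeting $X\setminus N$, and put
$P_2=V\setminus P_1$. For $i=1,2$, put
\[
X_i=(X\cap P_i)\setminus N,\qquad
T_i=(S\cap S')\cup N\cup\bigl((S\triangle S')\cap P_i\bigr)
\cup(D'\setminus P_i).
\]
The set $X_i$ is nonempty and disjoint from $T_i$, and both sets avoid
$A$. Thus $U_i=(X_i,T_i,V\setminus(X_i\cup T_i))$ is a cut.
A neighbor of $X_i$ in $I\setminus N$ lies in $X_i\cup T_i$, whether
or not it belongs to $P_i$.
So every edge crossing $U_i$ joins $X_i$ to $A\cup B'$, and therefore
crosses $W$ or $W'$. Consequently,
\[
\ord(U_1)+\ord(U_2)\le\ord(W)+\ord(W')+2|N|+|D'|\le2h+14\eta+|D'|.
\]
By (F1), the left-hand side is at least
$2(h+20\eta)-y(\Omega)\ge2h+39\eta$.
\end{proof}

We can now reach a contradiction.

\begin{proof}[Proof of Lemma~\ref{lem:protected}]
We first find many bichromatic edges inside $\Omega$.
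The set $N_0=S_q\cup S_{3q}\cup(\Phi\cap\Omega)$ has at most $5h$
vertices. Hence one of the $q$ strips of the chain
$W_q\preceq W_{q+2}\preceq\dots\preceq W_{3q}$, say
$I=I(W_{i-1},W_{i+1})$, contains at most $10h/q\le\eta$ of them.
Write $f_i=xx'$, so that
$x,x'\in B_{i-1}\cap A_{i+1}\subseteq\Omega$.
Apply Lemma~\ref{lem:strip} with $N=(N_0\cap I)\setminus\{x,x'\}$.
It shows that the bichromatic edges contained in
$(\Omega\setminus\Phi)\cup\{x,x'\}$ have at least $25\eta$ ends.

If $x$ or $x'$ has at least $\eta$ bichromatic edges to
$\Omega\setminus\Phi$, then these edges form a star.
Otherwise, the bichromatic edges contained in $\Omega\setminus\Phi$
have at least $23\eta-2\ge2\eta$ ends.
Since $\eta\ge2^{10}q^5$, in either case there is a star forest
$\Sigma$ in $\Omega$ consisting of exactly $2^{10}q^5$ bichromatic
edges. It avoids $\Phi$, except possibly at the center when it is a
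single star.

Put $R=V(\Sigma)\setminus\Phi$. Then $\beta|R|\le q$, so by (F3) each
edge of $\Sigma$ crosses a cut $W$ of order at most $h$ with
$|R\cap\Gamma(W)|<q$. Place the center of its star in the second side.
Every leaf of that star outside the second side lies in
$R\cap\Gamma(W)$, so Lemma~\ref{lem:select} applies with $a=b=q$.
We obtain a set $M'\subseteq E(\Sigma)$ of at least $2^7q^3$ edges,
each having an $M'$-cut of order at most $h$.
Choose these cuts as in Lemma~\ref{lem:laminar}.

Lemma~\ref{lem:direction} applies to each of them.
For at least half of them, the first sides meet the same one of $L$
and $L'$, and the second sides avoid that set.
No two of these cuts satisfy Lemma~\ref{lem:laminar}(i), so they form
a chain. Put $t=2^6q^3$.
After reversing all of them if necessary, we have cuts
$U_1\preceq\dots\preceq U_t$ whose first sides meet $L$ and whose
second sides meet $L'$. Moreover, for $1<j<t$, some bichromatic edge
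inside $\Omega$ lies in the second side of $U_{j-1}$ and in the first
side of $U_{j+1}$.

Put $U_j^*=(U_j\wedge W_{3q})\vee W_q$.
Both operations are applied to aligned cuts, so (F2) gives
$\ord(U_j^*)\le h+6\eta$. Furthermore,
\[
W_q\preceq U_1^*\preceq\dots\preceq U_t^*\preceq W_{3q},
\]
and $U_j^*$ agrees with $U_j$ on $\Omega$.
By Lemma~\ref{lem:strip} with $N=\varnothing$, each of the
$t/2-1\ge31q^3$ strips of the chain
$U_1^*\preceq U_3^*\preceq\dots\preceq U_{t-1}^*$ contains at least
$25\eta$ vertices of $D$.
These strips lie in $\Omega\cup S_q\cup S_{3q}$, which contains at
most $2^{11}hq^2+4h\le2^{12}hq^2$ vertices of $D$.
Since no vertex is in more than two strips,
\[
10075\,hq^2=31q^3\cdot25\eta\le2^{13}hq^2,
\]
a contradiction.
\end{proof}

%=======================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%=======================================================================

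We keep the parameters $h,q,\eta,\beta$ and the graph $G$ from the
beginning of Section~\ref{sec:protected}.
We first define how a cut counts deleted edges, and then carry out the
exchange argument.

A \emph{labeled edge} is an edge $f$ of $G$ together with a set
$R(f)\subseteq V$, and we write $w_f=w_{R(f)}$.
Let $Q$ be a set of distinct edges, each with a label.
The \emph{load} of a vertex $v$ in $Q$ is $\sum_{f\in Q}w_f(\{v\})$.
For a cut $W$, call a set $\Lambda\subseteq E_G(W)$
\emph{$Q$-supported} if
\[
w_f(S\cup V(\Lambda))\ge1\qquad\text{for every }f\in\Lambda\cap Q.
\]
A union of $Q$-supported sets is $Q$-supported, so there is a unique
largest one, denoted by $\Lambda_Q(W)$. It contains
$E_G(W)\setminus Q$.
The edges of $E_G(W)\setminus\Lambda_Q(W)$ are \emph{lost} in $W$. Put
\[
\val_Q(W)=|S|+|\Lambda_Q(W)|.
\]
If every load is at most $3/q$, then
$|\Lambda_Q(W)\cap Q|\le(3/q)(|S|+2|\Lambda_Q(W)|)$, and hence
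\begin{equation}\label{eq:value}
(1-6/q)\val_Q(W)\le\ord_{G-Q}(W)\le\val_Q(W).
\end{equation}

A cut $W$ is \emph{deficient} for $Q$ if $\val_Q(W)<h$, and a vertex
is \emph{overloaded} if its load exceeds $2/q$.
The \emph{defect} $\df(Q)$ is the sum of $h-\val_Q(W)$ over the
deficient cuts, plus the total amount by which the loads of overloaded
vertices exceed $2/q$.
An edge $f\in Q$ is \emph{harmful} in $Q$ if it is lost in a deficient
cut or $R(f)$ contains an overloaded vertex.

\begin{lemma}\label{lem:harmful}
Let $f\in Q$.
\begin{enumerate}[(i)]
\item If $f$ is harmful in $Q$, then it is harmful in every superset
of $Q$, and $\df(Q-f)<\df(Q)$.
\item If $f$ is not harmful in $Q$, then $Q-f$ and $Q$ have the same
defect and the same harmful edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarging $Q$ can only shrink the sets $\Lambda_Q(W)$ and increase the
loads. If $f$ is lost in $W$, then $\Lambda_{Q-f}(W)$ contains
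$\Lambda_Q(W)\cup\{f\}$. These facts give~(i).

If $f$ is not lost in $W$, then $\Lambda_{Q-f}(W)$ is $Q$-supported,
and so it equals $\Lambda_Q(W)$.
Thus removing an edge that is not harmful changes neither the set
$\Lambda_Q(W)$ of a deficient cut nor the load of an overloaded
vertex. It creates no deficient cut or overloaded vertex.
This proves~(ii).
\end{proof}

For a partition $\mathcal P$ of $V$, let $G/\mathcal P$ be the
multigraph obtained by identifying each part to a single vertex.

\begin{lemma}\label{lem:tree}
Let $\mathcal P$ be a partition of $V$. Suppose that, for every
partition of $V$ into $p\ge2$ unions of parts of $\mathcal P$, at
least $2^{24}q^7p$ vertices are ends of edges of $G$ joining different
parts. Then $G/\mathcal P$ has a spanning tree with edge set $F$ such
that every cut has order at least $(1-6/q)h$ in $G-F$.
\end{lemma}
\begin{proof}
Call a set $F$ of labeled edges \emph{feasible} if it is a forest in
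$G/\mathcal P$ and $\df(F)=0$. The empty set is feasible.
By~\eqref{eq:value}, it suffices to find a feasible spanning tree of
$G/\mathcal P$. Suppose that there is none.

Let $F$ be feasible, and let $f_1,\dots,f_j$ be distinct edges outside
$F$, each with a label, where $j\ge0$. For $0\le i\le j$, define
\begin{align*}
Q_i&=F\cup\{f_1,\dots,f_i\},&
Z_i&=\{f\in F: f\text{ is harmful in }Q_i\},\\
Y_i&=Z_i\cup\{f_1,\dots,f_i\},&
\Phi_i&=\{v\in V: v\text{ has load greater than }1/q\text{ in }Y_i\}.
\end{align*}
Then $\varnothing=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_j$, and
$Y_i$ contains every harmful edge of $Q_i$.
Let $\mathcal P_i$ be obtained from $\mathcal P$ by merging parts
along the edges of $F\setminus Z_i$.
The sequence is \emph{admissible} if, for $0\le i<j$, the edge
$f_{i+1}$ joins different parts of $\mathcal P_i$, and $R(f_{i+1})$
avoids $\Phi_i$ and protects $f_{i+1}$ in $G-Y_i$.

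There are finitely many pairs consisting of a feasible set $F$ of
maximum size and an admissible sequence for $F$. Choose one for which
\[
\bigl(\df(Q_1),\dots,\df(Q_j),\infty\bigr)
\]
is lexicographically smallest.
In particular, the sequence cannot be extended.

\medskip
We first show that $f_m$ is harmful in $Q_m$ for $1\le m\le j$.
Suppose that $f=f_m$ is not.
By Lemma~\ref{lem:harmful}(i), it is not harmful in any subset of $Q_m$.
Let $i<m$ be the least index such that $f$ joins different parts of
$\mathcal P_i$.
If $i=0$, then $F+f$ is feasible by Lemma~\ref{lem:harmful}(ii),
contrary to the maximality of $|F|$.
So $i\ge1$, and the unique cycle of $F+f$ in $G/\mathcal P$ avoids
$Z_{i-1}$ and contains an edge $z\in Z_i$.
Put $F'=F-z+f$, which is again a forest in $G/\mathcal P$.

For $0\le l<i$, the edge $z$ is not harmful in $Q_l$, and $f$ is not
harmful in $Q_l-z+f$.
Hence $Q_l-z+f$ and $Q_l$ have the same defect and the same harmful
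edges. In particular, $F'$ is feasible, and replacing $F$ by $F'$
leaves $Z_l$, $Y_l$, and $\Phi_l$ unchanged.
It also leaves $\mathcal P_l$ unchanged, because the cycle avoids $Z_l$.
Therefore $f_1,\dots,f_i$ is admissible for $F'$. However,
\[
\df(Q_i-z+f)=\df(Q_i-z)<\df(Q_i),
\]
contrary to our choice.

\medskip
We next show that $Z_m\ne Z_{m-1}$ for $1\le m\le j$.
Suppose otherwise, and put $f=f_m$ and $H'=G-Y_{m-1}$.
Every harmful edge of $Q_m$ other than $f$ then belongs to $Y_{m-1}$.
An overloaded vertex receives weight only from harmful edges, so it
must lie in $\Phi_{m-1}$, and therefore outside $R(f)$.
As $f$ is harmful, it must be lost in a cut $W$ that is deficient for
$Q_m$. Put $\Lambda=\Lambda_{Q_m}(W)\cup\{f\}$.
Then $E_{H'}(W)\subseteq\Lambda$, and so
$\ord_{H'}(W)\le\val_{Q_m}(W)+1\le h$.
Since $R(f)$ protects $f$ in $H'$, we have $w_f(S\cup V(\Lambda))\ge1$.
Thus $\Lambda$ is $Q_m$-supported, although $f$ is lost, a contradiction.

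It follows that $|Z_j|\ge j$.
Since $F$ is not a spanning tree of $G/\mathcal P$, the number $p$ of
parts of $\mathcal P_j$ is at least $|Z_j|+2$. Hence
\begin{equation}\label{eq:few}
p\ge2\qquad\text{and}\qquad|Y_j|\le2|Z_j|<2p.
\end{equation}

\medskip
We now show that every cut has order at least $h-\eta$ in $H=G-Y_j$.
A vertex that is overloaded in $Q_i$ belongs to $\Phi_i$, and so
receives no weight from $f_{i+1}$.
Thus all loads are at most $3/q$, and \eqref{eq:value} applies to
every $Q_i$.
If $W$ is deficient for $Q_i$, where $i<j$, then its lost edges lie in
$Y_i$. Hence $E_{G-Y_i}(W)\subseteq\Lambda_{Q_i}(W)$ and
$\ord_{G-Y_i}(W)<h$.
Since $f_{i+1}$ is protected in $G-Y_i$, the set $\Lambda_{Q_i}(W)$ is
$Q_{i+1}$-supported.
So the value of a cut does not change once the cut is deficient.
If $W$ first becomes deficient for $Q_i$, then $i\ge1$ and
\[
\val_{Q_j}(W)=\val_{Q_i}(W)\ge\ord_{G-Q_{i-1}}(W)-1\ge(1-6/q)h-1.
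\]
The same lower bound holds if $W$ is never deficient. Therefore every
cut satisfies
\[
\ord_H(W)\ge\ord_{G-Q_j}(W)\ge(1-6/q)\bigl((1-6/q)h-1\bigr)\ge h-\eta.
\]

\medskip
Finally, color $V$ by the parts of $\mathcal P_j$, and let $D$ be the
set of ends of the bichromatic edges of $H$.
By the hypothesis and~\eqref{eq:few},
\[
|D|\ge2^{24}q^7p-2|Y_j|>2^{22}q^7|Y_j|.
\]
Each labeled edge has total weight at most $1/\beta$, so
$|\Phi_j|\le q|Y_j|/\beta$.
By Lemma~\ref{lem:protected}, some bichromatic edge of $H$ is
protected in $H$ by a set disjoint from $\Phi_j$.
This edge is not in $Q_j$, since the edges of $F\setminus Z_j$ are not
bichromatic.
It therefore extends the admissible sequence, a contradiction.
\end{proof}

It remains to combine Lemmas~\ref{lem:prepare} and~\ref{lem:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $k$-removable tree is also $k'$-removable for $k'\le k$.
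By increasing $C$, we may therefore assume that $k$ is large.
Put $h=\lceil k+12k^{7/8}\rceil$, so that $(1-6/q)h\ge k$, and put
\[
K=\lceil h+20\eta\rceil,\qquad d=2^{27}q^7.
\]
Then $d\le q^8\le K$ and $K+d+2=k+O(k^{7/8})$.

Let $G_0$ be a $(K+d+2)$-connected graph on $V$.
Take $F_0$ and $G=G_0-F_0$ as in Lemma~\ref{lem:prepare}, and let
$\mathcal P$ be the partition of $V$ into the components of $(V,F_0)$.
Since $d/6\ge2^{24}q^7$, Lemma~\ref{lem:tree} gives a set
$F\subseteq E(G)$ such that $(V,F_0\cup F)$ is connected and $G-F$ is
$k$-connected.
Let $T$ be a spanning tree of $(V,F_0\cup F)$.
Then $G_0-E(T)$ contains $G-F$ as a spanning subgraph, and so it is
$k$-connected.
\end{proof}

%=======================================================================
\section{Edge-connectivity and further questions}\label{sec:further}
%=======================================================================

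\subsection{Edge-connectivity}

Theorem~\ref{thm:main} contains its edge-connectivity version.
This gives another proof of Pritchard's conjecture, with an error term
smaller than that of~\cite{koy} but larger than the one that follows
from~\cite{thin}.

\begin{corollary}\label{cor:edge}
Every $\lceil k+Ck^{7/8}\rceil$-edge-connected multigraph $G$ has a
spanning tree $T$ such that $G-E(T)$ is $k$-edge-connected.
\end{corollary}
\begin{proof}
Put $K=\lceil k+Ck^{7/8}\rceil$, and delete any loops.
Form $G'$ by replacing each vertex $v$ with a clique on $\deg_G(v)+1$
vertices and attaching the edges at $v$ to distinct vertices of this
clique.
Deleting fewer than $K$ vertices leaves every clique nonempty and
destroys fewer than $K$ edges of $G$, so $G'$ is $K$-connected.
Let $T'$ be a $k$-removable spanning tree of $G'$.
Contracting the cliques shows that $E(T')\cap E(G)$ contains a
spanning tree of $G$ and that its deletion leaves $G$
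$k$-edge-connected.
\end{proof}

\subsection{A conjecture on the error term}

We have shown that $2\le g(k)-k\le O(k^{7/8})$, and the true order of
$g(k)-k$ remains open.
The exponent $7/8$ comes from balancing the loss $h/q$
in~\eqref{eq:value} against the factor $q^7$ in
Lemma~\ref{lem:protected}, and we do not expect it to be sharp.
The edge-connectivity case suggests the following.

\begin{conjecture}\label{con:constant}
There is an integer $c$ such that, for every $k\ge1$, every
$(k+c)$-connected graph has a $k$-removable spanning tree.
\end{conjecture}

\end{document}
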